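# Unweighted multiple tests under response adaptive randomization: a joint domination theorem

Claude

*Autonomous unpublished manuscript*

**Summary.** Response adaptive randomization makes every group size depend on the responses in all arms, so the usual justification of multiple testing procedures is lost. We show that it can be recovered without changing the test statistics. We consider designs in which each arm competes for subjects through a priority that increases with its own responses. Examples include doubly adaptive biased coin designs, index rules and rank-based block allocation after one interim analysis. For any number of arms and any sample size, the ordinary exact one-sided $p$-values of the true null hypotheses, computed against benchmarks or separate controls, are jointly stochastically larger than independent uniform variables. Hence the Šidák, Hochberg, Hommel and closed Fisher combination procedures control the familywise error rate. With a shared control, so does the step-down Dunnett test calibrated at the guaranteed group sizes. Studentized statistics obey the same bounds asymptotically under a fourth moment condition, uniformly over designs and trial lengths.

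**Keywords:** Dunnett test; familywise error rate; index rule; multi-arm trial; stochastic order

## 1 Introduction

Response adaptive randomization (RAR) sends more subjects to the treatments that are doing well. It is most attractive in trials with several active arms [1], and a confirmatory trial of this kind must control the familywise error rate (FWER) in the strong sense. The standard procedures assume fixed group sizes. Under an unrestricted adaptive rule, the ordinary $z$-test can have twice its nominal error rate [2].

One remedy is to change the analysis, by reweighting [2,3] or by using time-uniform boundaries [4,5]. Another is to use limit theory, which needs stable group sizes [6,7] or a limit law specific to the algorithm [8]. A third is to find designs under which the ordinary analysis is already valid. Chen et al. [9] did this for a single increase in sample size, and Zhan et al. [10] for pairwise comparisons in their Response Adaptive Block Randomization (RABR) design. Relatedly, favoring successful arms biases each sample mean downward [11,12], and Wang et al. [13] quantify the effect on a single test for stable index rules.

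This third line of work treats one arm at a time. Procedures sharper than those of Bonferroni and Holm depend on the joint distribution, and arms that compete for subjects are dependent. Imbens et al. [5] identify this dependence as a source of conservativeness in their maximum test. Marginal validity does not settle the matter, as we show in Section 5.

We prove that, for a broad class of *monotone priority designs*, the ordinary null $p$-values satisfy
$$
\operatorname{pr}\{(p_1,\dots,p_m)\in B\}\le \operatorname{vol}(B)\quad\text{for every decreasing Borel set }B\subseteq[0,1]^m. \tag{1}
$$
A set is decreasing if lowering coordinates never leads out of it. Thus every monotone test calibrated for independent $p$-values keeps its level. The result is exact and allows an update after every subject. The proof attaches a tensor to each possible course of the trial, shows that these tensors are linearly independent, and counts dimensions.

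Section 2 reviews two existing designs, and Section 3 defines priority designs. Section 4 establishes (1) and its consequences. Section 5 gives two counterexamples that mark the limits of the results. Section 6 treats two trials, and Section 7 concludes. The remaining proofs are in the Supplementary Material at the end.

## 2 Review of RABR and the doubly adaptive biased coin design

There are $m$ active arms. Arm $g$ has independent, identically distributed responses $X^{(g)}_1,X^{(g)}_2,\dots$ with mean $\mu_g$ and variance $\sigma_g^2>0$. Arms are independent, responses are observed immediately, and large values are favorable. A shared control has label $0$. We write $\bar X^{(g)}$ and $\hat\sigma_g$ for the sample mean and standard deviation, and $[n]=\{1,\dots,n\}$.

RABR [10] reserves a fixed part of each block for the control. It ranks the active arms by $R_g=n^{1/2}\bar X^{(g)}/\hat\sigma_g$, where $n$ is the arm's current size. The arm ranked $i$th receives $r_i$ places per block, with $r_1\ge\dots\ge r_m$. The error analysis in [10] concerns pairwise comparisons with two or three active arms. The step-down Dunnett test is assessed there by simulation.

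The doubly adaptive biased coin design (DBCD) [6] has target proportions proportional to estimated scores $\hat\pi_g$. It selects an arm of current size $n$ with probability proportional to
$$
\hat\pi_g^{\,1+\eta}/n^{\eta},\qquad \eta\ge0. \tag{2}
$$
The score used in [10] is $\hat\pi_g=\hat\sigma_g^{-1}\Phi\{(\bar X^{(g)}-\lambda)/\hat\sigma_g\}^{1/2}$ for a constant $\lambda$. For a binary endpoint, a common score is the square root of the observed response rate.

## 3 Priority designs

We assume throughout that control groups have fixed sizes and that the allocation rule does not use control responses, as in the fully sequential setting of [2]. A control size drawn independently of all responses is handled by conditioning on it.

Arm $g$ first receives $b_g\ge1$ burn-in subjects. Further subjects are limited by a *capacity* $\rho$. This is a nondecreasing, integer-valued, submodular function on subsets of $[m]$ with $\rho(\emptyset)=0$. A vector $k$ of additional counts is *feasible* if $\sum_{g\in A}k_g\le\rho(A)$ for all $A$. Put $J=\rho([m])$. The basic case is a fixed total, with $\rho(A)=J$ for all nonempty $A$.

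**Definition.** In a *priority design*, arm $g$ requests its $j$th additional subject at an artificial time $\tau_{g,j}$, where
$$
0\le\tau_{g,1}\le\dots\le\tau_{g,J}\le\infty .
$$
The time $\tau_{g,j}$ is a function of the arm's first $b_g+j-1$ responses and of an independent random seed belonging to that arm. Finite requests are examined in time order, with ties broken by $g$ and then by $j$. A request is granted if the counts remain feasible. Let $K_g$ be the number granted to arm $g$, and let $N_g=b_g+K_g$.

The design is *monotone* if raising a response never delays a request. It is *shift-monotone* if adding the same positive constant to all responses of an arm never delays a request. The second condition is weaker and allows the use of sample variances.

The artificial times are only a representation. Three familiar types of rule have this form.

1. **Proportional randomization.** Suppose that, among arms with capacity left, arm $g$ is chosen with probability proportional to a weight $w_{g,j}$ computed from its first $b_g+j-1$ responses. Take $\tau_{g,j}=\sum_{i\le j}E_{g,i}/w_{g,i}$ with independent standard exponential variables $E_{g,i}$. Lack of memory gives the required probabilities, as in the embedding of Athreya and Karlin [14]. Increasing weights give a monotone design. Applied to the active arms, (2) is shift-monotone with the first score of Section 2 and monotone with the second. A zero weight drops an arm for futility.

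2. **Index rules.** Suppose that the available arm with the largest current index $I_{g,j}$ is chosen, the index being computed from its own responses. Take $\tau_{g,j}=\max_{i\le j}\exp(-I_{g,i})$, the running-extremum device of Weber [15]. An arm just served is served again under both rules until its index falls to a new minimum, at which point its two priorities agree. The allocations therefore coincide. Monotone examples include the sample mean, upper confidence bounds with a fixed horizon, and the Gittins index for normal means.

3. **RABR with one adaptation.** For a second stage of $h$ complete blocks, take $\tau_{g,j}=\exp(-R_g)$, computed after burn-in, and $\rho(A)=h(r_1+\dots+r_{|A|})$. This design is shift-monotone for every $m$.

## 4 Inference procedures

### 4.1 Joint domination

Let $p_{g,j}$ be the $p$-value that arm $g$ would report after $j$ additional subjects. The condition we need involves one arm and one step:
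$$
\operatorname{pr}(p_{g,j}\le u,\ \tau_{g,j}\le t)\le\operatorname{pr}(p_{g,j-1}\le u,\ \tau_{g,j}\le t)\quad\text{for all }u,t. \tag{3}
$$
In words, when an arm asks early for another subject, that subject does not make rejection more likely. We verify (3) for the usual tests in Section 4.2.

We first consider a finite model of one arm. It has a finite set $\Omega$ of equally likely scenarios. Scenario $\omega$ specifies real times $\tau_1(\omega)<\dots<\tau_J(\omega)$ and labels $\ell_0(\omega),\dots,\ell_J(\omega)\in[M]$, which stand for rounded $p$-values. The analogue of (3) is
$$
\#\{\ell_j\le r,\ \tau_j\le t\}\le\#\{\ell_{j-1}\le r,\ \tau_j\le t\},\quad\text{with equality for }t=\infty. \tag{4}
$$
Call a real number $t$ *regular* if it differs from all the times, and put $\nu_t(\omega)=\#\{j:\tau_j(\omega)<t\}$.

**Lemma 1.** *Under (4), there are vectors $v_j(\omega)\in\mathbb R^\Omega$, $0\le j\le J$, depending on a parameter $\beta>1$, with the following properties.*

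*(i) The vector $v_j(\omega)$ is supported on $\{\omega':\ell_0(\omega')\le\ell_j(\omega)\}$.*

*(ii) For each regular $t$ and all large $\beta$, the vectors $v_{\nu_t(\omega)}(\omega)$, $\omega\in\Omega$, form a basis. As $\beta\to\infty$, the dual basis $v_t^*(\omega)$ satisfies*
$$
\beta^{\,t\{j-\nu_t(\omega')\}}\langle v_j(\omega),v_t^*(\omega')\rangle\longrightarrow\mathbf 1\{\omega=\omega',\ j=\nu_t(\omega')\}.
$$

The proof is in Section S1. The main theorem follows.

**Theorem 1.** *In a priority design, suppose that the collections $(\tau_{g,j},p_{g,j})_j$ are independent across arms, that every $p_{g,j}$ is uniform on $[0,1]$, and that (3) holds. Then the final $p$-values $p_g=p_{g,K_g}$ satisfy (1).*

*Proof.* In Steps 1 and 2, each arm has a finite scenario set $\Omega_g$, with times as in Section 3 and labels satisfying (4). For $\omega\in\prod_g\Omega_g$, write $\ell_0(\omega)$ for the vector of initial labels and $\ell_K(\omega)=(\ell_{g,K_g(\omega)}(\omega_g))_g$ for the vector of final labels. We show that every decreasing $D\subseteq[M]^m$ satisfies
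$$
\#\{\omega:\ell_K(\omega)\in D\}\le\#\{\omega:\ell_0(\omega)\in D\}. \tag{5}
$$

*Step 1: closing times.* Add $\varepsilon g+\varepsilon^2j$ to each finite $\tau_{g,j}$, with $\varepsilon>0$ small. Choose $t^*$ above all the resulting finite times, replace each infinite $\tau_{g,j}$ by $t^*+j$, and examine only requests made before $t^*$. This removes ties between requests and preserves both the allocation and (4).

Fix $\omega$. Call a set of arms *full* when its current counts sum to its capacity. A full set stays full, and unions of full sets are full by submodularity. A request is refused exactly when its arm belongs to a full set.

Let $s_g(\omega)$ be a time just after the request that first puts $g$ in a full set. Choose it regular for every arm, and use the same time for all arms closed by that request. Put $s_g=-1$ if $g$ is in a full set from the outset, and $s_g=t^*$ if it never is. Then $K_g=\nu_{s_g}(\omega_g)$, and $\{g:s_g\le t\}$ is full at the end for every $t<t^*$. Hence every feasible $k$ satisfies
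$$
\sum_g(t^*-s_g)(k_g-K_g)=\int_{-1}^{t^*}\sum_{g:\,s_g\le t}(k_g-K_g)\,dt\le0. \tag{6}
$$
This is Edmonds' optimality argument for the greedy algorithm [16].

*Step 2: a dimension count.* Apply Lemma 1 to each arm and define
$$
V(\omega)=\beta^{\,t^*\sum_gK_g(\omega)}\bigotimes_g v_{g,K_g(\omega)}(\omega_g),\qquad
V^*(\omega)=\beta^{-t^*\sum_gK_g(\omega)}\bigotimes_g v^*_{g,s_g(\omega)}(\omega_g).
$$
By Lemma 1(ii),
$$
\langle V(\omega),V^*(\omega')\rangle=\beta^{\sum_g\{t^*-s_g(\omega')\}\{K_g(\omega)-K_g(\omega')\}}\,\bigl[\mathbf 1\{\omega=\omega'\}+o(1)\bigr].
$$
The exponent is nonpositive by (6), and it is zero when $\omega=\omega'$. The matrix of inner products therefore tends to the identity. For large $\beta$, the tensors $V(\omega)$ are linearly independent.

If $\ell_K(\omega)\in D$, then Lemma 1(i) shows that $V(\omega)$ is supported on $\{\omega':\ell_0(\omega')\in D\}$. The number of independent vectors supported on this set is at most its cardinality. This proves (5).

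*Step 3: general times.* Replace counting measure on each arm by a finite measure satisfying (4), and count in (5) with the product measure. If the times take finitely many values, (4) is a finite system of homogeneous linear constraints, with integer coefficients, on the masses of the scenarios. Rational solutions are dense among its nonnegative solutions. Clearing denominators and duplicating scenarios reduces each rational solution to the case already proved.

For general times, round each time not exceeding $h$ up to a multiple of $1/h$, and send larger times to infinity. This preserves (4). In each scenario the allocation is unchanged for all large integers $h$. By dominated convergence, (5) holds for all finite measures satisfying (4).

*Step 4: continuous $p$-values.* Take $\ell_{g,j}=\lceil Mp_{g,j}\rceil$. Let $D$ index the grid cells $\prod_g((r_g-1)/M,r_g/M]$ that meet $B$. The set $D$ is decreasing. If $r\in D$ and all $r_g\ge2$, the cell indexed by $r-(1,\dots,1)$ lies in $B$. Therefore
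$$
\operatorname{pr}(p\in B)\le |D|/M^m\le\operatorname{vol}(B)+m/M. \tag{7}
$$
Let $M\to\infty$. ∎

The idea of Step 2, bounding a family by the dimension of a space in which it is independent, is adapted from algebraic proofs of Sauer-type bounds, in particular that of Samei et al. [17].

Theorem 1 applies to any subset of the arms. For each remaining arm, take $p_{g,j}$ to be a single independent uniform variable for all $j$, so that (3) is trivial.

For finite request times, condition (3) is also necessary if validity is required against every competitor and every capacity. Let the total capacity be $j$, and let arm 1 face one competitor with a single request at time $t$. Then $\operatorname{pr}(p_1\le u)-u$ is the left side of (3) minus the right side. Thus validity of each arm against deterministic competitors already implies joint validity when the arms compete with each other.

### 4.2 Exact tests for normal, binary and count endpoints

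Suppose that an arm's responses have density proportional to $e^{\theta x}f_0(x)$, where $f_0$ is log-concave on $\mathbb R$ or on $\mathbb Z$. This includes normal responses with known variance, and Bernoulli, Poisson and exponential responses. Write $S_n$ for the sum of the first $n$ responses and $Z_n=(S_n-n\mu)/(\sigma n^{1/2})$.

We test $\theta\le\theta^0$ in one of two conventional ways.

* If $\theta^0$ is a known benchmark, the $p$-value at $S_n=s$ is $\operatorname{pr}_{\theta^0}(S_n\ge s)$.
* If $\theta^0$ belongs to a control group from the same family with sum $Y=y$, the $p$-value is $\operatorname{pr}(S_n\ge s\mid S_n+Y=s+y)$, computed under equal parameters. For binary responses this is Fisher's exact test, and for normal responses it is the two-sample $z$-test.

The *randomized* versions multiply the probability of the tie $S_n=s$ by an independent uniform variable $\xi$. They are exactly uniform at $\theta=\theta^0$ and are used only in proofs.

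**Lemma 2.** *Let $E$ be an event determined by the first $n$ responses and an independent seed, and increasing in those responses. Then*
$$
\operatorname{pr}\{p(n+1)\le u,\ E\}\le\operatorname{pr}\{p(n)\le u,\ E\}
$$
*in each of the following cases.*

*(a) $p(n)$ is the randomized one-sample $p$-value, and $\theta=\theta^0$.*

*(b) $p(n)$ is the randomized two-sample $p$-value, and $\theta=\theta^0$.*

*(c) The responses are normal and $p(n)=1-\Phi\{W(n)\}$, where*
$$
W(n)=a_nZ_n+(1-a_n^2)^{1/2}\zeta, \tag{8}
$$
*the sequence $a_n\in[0,1]$ is nonincreasing, and $\zeta$ is an independent standard normal variable.*

*In (c), $E$ need only increase under common shifts, and the inequality also holds conditionally on the burn-in residuals.*

The proof is in Section S2.

**Theorem 2.** *Consider a monotone priority design with responses as above. Let $I$ be the set of true null hypotheses, and compute each conventional $p$-value as if $N_g$ had been fixed.*

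*(a) If each arm is compared with a benchmark or with its own control group, then $(p_g)_{g\in I}$ satisfies (1).*

*(b) If the arms share a control group, then $\operatorname{pr}(p_g>u_g\text{ for all }g\in I)\ge\prod_{g\in I}(1-u_g)$ for all $u_g\in[0,1]$.*

*Proof.* (a) Randomizing a $p$-value can only lower it. So can replacing a benchmark by the true $\theta_g$. The two-sample $p$-value is nondecreasing in $Y$ (Section S2), so it is lowered by replacing $Y$ with a coupled smaller sum having parameter $\theta_g$. The lowered $p$-values are uniform at each fixed size. They satisfy (3) by Lemma 2, applied with $E=\{\tau_{g,j}\le t\}$ and $n=b_g+j-1$. Now apply Theorem 1.

(b) Given the active-arm data and seeds, the events $\{p_g>u_g\}$ are upper half-lines in $Y$. The probability of their intersection is the smallest of their probabilities, which is at least their product. The product is the corresponding probability when each arm has an independent copy of the control group. Apply (a). ∎

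A closed testing procedure makes a false rejection only if its local test rejects the intersection of the true nulls [18]. Under (a), it therefore controls the FWER strongly whenever its local tests have decreasing rejection regions and level $\alpha$ for independent uniform $p$-values. This covers the step-down Šidák, Hochberg and Hommel procedures, and closed tests based on the Fisher or Stouffer combination. Under (b), the step-down Šidák procedure is valid. In particular, it can be applied to Fisher's exact tests against a common placebo with an unknown response rate.

### 4.3 The Dunnett test

For normal responses and a shared control of size $n_0$, put
$$
T_g=\frac{\bar X^{(g)}-\bar X^{(0)}-(\mu_g-\mu_0)}{(\sigma_g^2/N_g+\sigma_0^2/n_0)^{1/2}} .
$$
Let $n_g\ge b_g$ be a constant such that the design guarantees $N_g\ge n_g$. Let $T_g^*$ be the same statistic in a normal trial with fixed sizes $n_0,n_1,\dots,n_m$.

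We use Slepian's inequality [19]: among Gaussian vectors with given means and variances, increasing the covariances cannot decrease the probability of a lower or an upper orthant.

**Theorem 3.** *In a shift-monotone priority design with normal responses, for all $I\subseteq[m]$ and all constants $c_g$,*
$$
\operatorname{pr}(T_g\le c_g\text{ for all }g\in I)\ge\operatorname{pr}(T_g^*\le c_g\text{ for all }g\in I). \tag{9}
$$
*If the variances are equal and unknown, (9) remains true when both sides use the variance estimate pooled from the control group and the burn-in subjects.*

*Proof.* Define $Z_g=N_g^{1/2}(\bar X^{(g)}-\mu_g)/\sigma_g$, $Z_0=-n_0^{1/2}(\bar X^{(0)}-\mu_0)/\sigma_0$, and
$$
\lambda_g(n)=\Bigl(\frac{\sigma_0^2/n_0}{\sigma_g^2/n+\sigma_0^2/n_0}\Bigr)^{1/2},\qquad\lambda_g=\lambda_g(n_g).
$$
Then $T_g=\{1-\lambda_g(N_g)^2\}^{1/2}Z_g+\lambda_g(N_g)Z_0$, and $\lambda_g(N_g)\ge\lambda_g$.

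Condition on the active-arm data and seeds. Replace $\lambda_g(N_g)Z_0$ by
$$
\lambda_gZ_0+\{\lambda_g(N_g)^2-\lambda_g^2\}^{1/2}\zeta_g,
$$
with independent standard normal variables $\zeta_g$. This preserves variances and lowers covariances, so it cannot increase the left side of (9). The new statistic equals
$$
\lambda_gZ_0+(1-\lambda_g^2)^{1/2}W_g(N_g), \tag{10}
$$
where $W_g$ has the form (8) with $a_n^2=\min[1,\{1-\lambda_g(n)^2\}/(1-\lambda_g^2)]$. These coefficients are nonincreasing.

By Lemma 2(c) and Theorem 1, the vector $(W_g(N_g))_g$ is stochastically smaller than a standard normal vector. It is also independent of $Z_0$. Substituting an independent standard normal vector in (10) gives the law of $T^*$, which proves (9).

For the last assertion, run the same argument conditionally on the control and burn-in residuals, with $c_g\hat\sigma/\sigma$ in place of $c_g$, and integrate. ∎

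Let $c_A$ be the upper $\alpha$ point of $\max_{g\in A}T_g^*$. This is Dunnett's normal or multivariate $t$ critical value [20] at the guaranteed sizes. The step-down test compares the largest remaining statistic with $c_A$, where $A$ is the set of remaining hypotheses. At the first false rejection, $A$ contains the set $I$ of true nulls, so $\max_{g\in I}T_g>c_A\ge c_I$. By (9), the FWER is at most $\alpha$.

Taking $I=[m]$ gives simultaneous lower confidence bounds for all $\mu_g-\mu_0$. These remain valid for an arm selected at the end of the trial.

### 4.4 General rules for two active arms

With two active arms, the allocation probability need not be built from separate priorities.

**Theorem 4.** *Let $m=2$, and allocate $J$ subjects one at a time. Suppose that, at each pair of current counts, the probability of choosing arm 1 is a function of the observed responses that is nondecreasing in those of arm 1 and nonincreasing in those of arm 2. Then the conclusions of Theorems 2 and 3 hold. For Theorem 3, monotonicity under common shifts within each arm suffices.*

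*Proof.* It is enough to prove (1) for the $p$-values of Lemma 2. Generate the allocation as a lattice path, using one independent uniform seed at each pair of counts.

For $i+j=J-1$, the event $E_i=\{K_1>i\}$ says that the path leaves $[0,i]\times[0,j]$ by a step in direction 1. It depends only on the seeds and the first $b_1+i$ and $b_2+j$ responses. Two paths cannot cross without meeting. Hence $E_i$ is increasing in the responses of arm 1, and $E_i^c$ is increasing in those of arm 2.

Put $F(i,j)=\mathbf 1\{(p_{1,i},p_{2,j})\in B\}$, which has mean $\operatorname{vol}(B)$. Telescoping from $F(0,J)$ and using $\mathbb E\{F(i,j+1)-F(i,j)\}=0$ gives
$$
\mathbb EF(K_1,K_2)-\operatorname{vol}(B)=\sum_{i+j=J-1}\Bigl(\mathbb E[F(i+1,j)-F(i,j);E_i]+\mathbb E[F(i,j+1)-F(i,j);E_i^c]\Bigr).
$$
Each term is nonpositive by Lemma 2, applied conditionally on the other arm. ∎

This covers Thompson sampling between two active arms with independent priors, and RABR with two active arms and subject-by-subject randomization.

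### 4.5 Arbitrary response distributions

Let $\hat Z_g$ and $\hat T_g$ be the statistics $Z_g$ and $T_g$ of Section 4.3 with each variance replaced by that group's final sample variance. Let $\mathcal Z$ be a standard normal vector in $\mathbb R^m$.

**Theorem 5.** *For every $\varepsilon>0$, $m$ and $\kappa$, there is a number $b$ with the following property. Suppose that all response distributions have kurtosis at most $\kappa$, and that $n_0$ and all burn-in sizes are at least $b$. Then, in every monotone priority design,*
$$
\operatorname{pr}\{(\hat Z_1,\dots,\hat Z_m)\in C\}\le\operatorname{pr}(\mathcal Z\in C)+\varepsilon
$$
*for every increasing Borel set $C$, and*
$$
\operatorname{pr}(\hat T_g\le c_g\text{ for all }g\in I)\ge\operatorname{pr}(T_g^*\le c_g\text{ for all }g\in I)-\varepsilon
$$
*for all $I$ and $c_g$.*

The proof is in Section S3. The number $b$ does not depend on the length of the trial. The burn-in may therefore be a vanishing fraction of the sample, the allocation proportions need not converge, and the statistics need not be asymptotically normal.

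## 5 Two counterexamples

In both examples, all responses are standard normal.

### 5.1 Marginal validity does not imply joint validity

Give each of two arms one subject. Give arm 1 a second subject if $X_1^{(2)}\le c$, and give arm 2 a second subject if $X_1^{(1)}>c$. Neither group size depends on that arm's own data. Both final one-sample $z$-statistics are therefore exactly standard normal, and the rule is weakly optimistic in the sense of [12].

Put $q=\Phi(c)$ and $d=\operatorname{pr}\{X_1\le c<(X_1+X_2)/\sqrt2\}>0$. Splitting according to whether $X_1^{(1)}\le c$, the probability that both final statistics are at most $c$ is
$$
(q-d)q+d(q-d)=q^2-d^2<q^2 .
$$
Šidák's test thus exceeds its level. Some condition on how the arms interact is needed for (1).

### 5.2 Dunnett's test can fail at the realized sizes

Take $b_1=1$ and $b_2=n_0=n$, and let $Z$ be the one-sample $z$-statistic of arm 2 after burn-in. Assign one more subject, to arm 1 if $Z\le0$ and to arm 2 otherwise. This is a monotone priority design with $\tau_{1,1}=1$ and $\tau_{2,1}=e^{-Z}$.

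Let $c(r)$ be Dunnett's critical value at correlation $r$. The two possible allocations give correlations $r'=(n+2)^{-1/2}$ and $r''=(2n+1)^{-1/2}$. Define
$$
f(r)=\operatorname{pr}\{Z\le0,\ T_1\le c(r),\ T_2\le c(r)\}
$$
for a standardized normal triple with $\operatorname{corr}(T_1,T_2)=r$, $\operatorname{corr}(Z,T_1)=0$ and $\operatorname{corr}(Z,T_2)=2^{-1/2}$. Adding a subject to arm 2 changes the last correlation by $O(1/n)$. The test calibrated at the realized sizes therefore accepts with probability
$$
1-\alpha+f(r')-f(r'')+O(1/n)=1-\alpha+(1-2^{-1/2})f'(0)\,n^{-1/2}+O(1/n).
$$
With $c=c(0)$, differentiation gives $c'(0)=-\phi(c)/\{2\Phi(c)\}$ and
$$
f'(0)=\tfrac12\phi(c)^2\{\operatorname{pr}(Z\le0\mid T_2=c)-\operatorname{pr}(Z\le0\mid T_2\le c)\}<0 .
$$
The FWER exceeds $\alpha$ for large $n$. The guaranteed sizes in Theorem 3 cannot in general be replaced by the realized ones.

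## 6 Case studies

Zhan et al. [10] consider three doses and a placebo, with 120 subjects, a burn-in of 15 per group, and 42 subjects intended for placebo. Their target sizes for the ranked doses are 42, 18 and 18. Fix $n_0=42$, and give sets of one, two and three doses the capacities 27, 30 and 33. Allocate the 33 remaining active subjects by any shift-monotone index or positive weight, updated after every response. Every dose then ends with between 18 and 42 subjects.

For normal responses with a common unknown variance, Theorem 3 applies with correlation $18/(18+42)=0.3$ and $41+3\times14=83$ degrees of freedom. The corresponding step-down Dunnett test controls the FWER for all values of the means and variance. Its critical values do not depend on the allocation rule, so they need no recalibration when the rule is changed at the planning stage.

The same authors redesign the EXIST-3 trial, which has two doses and a binary endpoint. After burn-in, their allocation probabilities are $7/15$ for placebo, $7/15$ for the leading dose and $1/15$ for the other dose. Suppose that subjects are randomized one at a time with these probabilities. For observed response rate $\hat q$, the ranking score is $R_g=\{(n-1)\hat q/(1-\hat q)\}^{1/2}$, which increases with $\hat q$. By Theorem 4, Fisher's exact tests with the step-down Šidák adjustment control the FWER at every combination of the three response rates.

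## 7 Concluding remarks

In a monotone priority design, adaptation can only move the joint law of the arms' standardized statistics downward from independence. This gives an analytic justification for ordinary one-sided multiple tests with any number of arms and updates.

The guarantee has limits. It does not protect tests for harm or early stopping for efficacy, and it assumes identically distributed responses within each arm. With a shared control we have proved the Šidák and Dunnett inequalities, but not the Simes inequality. For three or more active arms, we make no claim about Thompson sampling, RABR with repeated re-ranking, or indices that change with calendar time. Rules that use the control responses are also outside the theorems.

## Supplementary Material

### S1 Proof of Lemma 1

The following fact is a matrix form of the theorem that opposite Schubert cells intersect when their indices are comparable in the Bruhat order [21]. We include a proof. Let $e_1,\dots,e_L$ be the standard basis of $\mathbb R^L$.

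**Lemma 3.** *Let $(I_r)$ and $(H_r)$ be increasing chains of sets from $\emptyset$ to $[L]$, with $|I_r|=|H_r|$ and $|I_r\cap[k]|\ge|H_r\cap[k]|$ for all $r,k$. Then there are vectors*
$$
x_i=\sum_{k\ge i}x_{ik}e_k,\qquad y_i=\sum_{k\le i}y_{ik}e_k,\qquad x_{ii}=y_{ii}=1,
$$
*such that $\operatorname{span}\{x_i:i\in I_r\}=\operatorname{span}\{y_i:i\in H_r\}$ for every $r$.*

*Proof.* Add to $I_{r-1}$ the $d$ smallest elements of $I_r\setminus I_{r-1}$. The resulting set has $\min(|I_{r-1}\cap[k]|+d,\ |I_r\cap[k]|)$ elements in $[k]$. No set of the same size between $H_{r-1}$ and $H_r$ has more. We may therefore refine the chains and assume $I_r=\sigma([r])$ and $H_r=\pi([r])$ for permutations $\sigma,\pi$.

In an $r$-dimensional subspace, exactly $r$ positions occur as the first nonzero coordinate of a vector, and exactly $r$ occur as the last. It suffices to find nested subspaces $F_r$ with first positions $I_r$ and last positions $H_r$. We can then choose $x_{\sigma(r)}$ and $y_{\pi(r)}$ in $F_r$.

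Use induction on the number of inversions of $\pi$. If $\pi$ is the identity, so is $\sigma$, and coordinate subspaces work. Otherwise choose $r$ with $\pi(r)>\pi(r+1)$, and sort entries $r,r+1$ of both permutations increasingly. The hypothesis is preserved, by the first paragraph. Take subspaces for the sorted pair.

Consider the $r$-dimensional subspaces between $F_{r-1}$ and $F_{r+1}$. Each adds one of two first positions to those of $F_{r-1}$, and exactly one, say $F'$, adds the larger. Likewise exactly one, say $F''$, adds the smaller last position. The current $F_r$ adds the smaller position of both kinds, so $F_r=F''\ne F'$. If $\sigma(r)>\sigma(r+1)$, replace $F_r$ by $F'$. Otherwise replace it by any intermediate subspace other than $F'$ and $F''$. This gives the required positions. ∎

**Construction of the vectors.** Let $L=|\Omega|$, and let $v_0(\omega)$ be the coordinate vectors. We maintain the property that, for each $r$, the vectors $\{v_j(\omega):\ell_j(\omega)\le r\}$ form a basis of the coordinate subspace on $\{\ell_0\le r\}$. This gives (i).

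Given $v_{j-1}$, list the scenarios as $\omega_1,\dots,\omega_L$ in increasing order of $t_i=\tau_j(\omega_i)$. Within ties, put smaller values of $\ell_{j-1}$ first. Set
$$
I_r=\{i:\ell_{j-1}(\omega_i)\le r\},\qquad H_r=\{i:\ell_j(\omega_i)\le r\}.
$$
Condition (4) gives the hypothesis of Lemma 3 when $k$ ends a block of tied times. If $k=k_0+d$ lies in a block $(k_0,k_1]$, then
$$
|I_r\cap[k]|=\min(|I_r\cap[k_0]|+d,\ |I_r\cap[k_1]|)\ge|H_r\cap[k]|.
$$
Take $x_i,y_i$ from Lemma 3. Define an isomorphism $\Lambda$, and then the next vectors, by
$$
\Lambda(\beta^{t_i/2}x_i)=v_{j-1}(\omega_i),\qquad v_j(\omega_i)=\Lambda(\beta^{-t_i/2}y_i).
$$
The equality of spans preserves the stated property.

**Proof of (ii).** Fix a regular $t$ and put $\tilde v_j=\beta^{tj}v_j$. For the step just constructed, put $f_k=\beta^{t(j-1/2)+|t_k-t|/2}\Lambda e_k$. Then
$$
\tilde v_{j-1}(\omega_i)=\sum_{k\ge i}x_{ik}\,\beta^{(t_i-t-|t_k-t|)/2}f_k,\qquad
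\tilde v_j(\omega_i)=\sum_{k\le i}y_{ik}\,\beta^{(t-t_i-|t_k-t|)/2}f_k .
$$
Select the first vector when $t_i>t$ and the second when $t_i<t$. The coefficient matrix of the selected vectors is block diagonal, with two unit triangular blocks and entries bounded in $\beta$. Its inverse is therefore bounded. All coefficients of the unselected vectors tend to zero. Thus each unselected vector is a combination of selected vectors with coefficients $o(1)$.

Call $\tilde v_j(\omega)$ *active* if $j=\nu_t(\omega)$. If $j<\nu_t(\omega)$, the vector is unselected at step $j+1$. If $j>\nu_t(\omega)$, it is unselected at step $j$. Stacking the vectors as rows, we obtain
$$
\tilde v_{\rm inactive}=P\,\tilde v_{\rm inactive}+P'\,\tilde v_{\rm active},\qquad P,P'\to0.
$$
Hence $\tilde v_{\rm inactive}=(\mathrm{Id}-P)^{-1}P'\,\tilde v_{\rm active}$ for large $\beta$. The $L$ active vectors therefore span $\mathbb R^\Omega$ and form a basis. In this basis, every inactive vector has coordinates $o(1)$. This is (ii). ∎

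### S2 Proof of Lemma 2

We use Efron's theorem [22]. For independent variables with log-concave densities on $\mathbb R$, or log-concave mass functions on $\mathbb Z$, the conditional expectation of a bounded coordinatewise nondecreasing function given their sum is nondecreasing in that sum.

In (a) and (b), it follows that $G(s)=\operatorname{pr}(E\mid S_n=s)$ is nondecreasing. Both $p$-values depend on the first $n$ responses only through $S_n$. We must therefore show
$$
\mathbb E[G(S_n);p(n+1)\le u]\le\mathbb E[G(S_n);p(n)\le u]. \tag{11}
$$

(a) Both events have probability $u$. The event on the right is a randomized upper tail of $S_n$, so it maximizes the integral of $G(S_n)$ among such events.

(b) Write $p(n)=Q(S_n,Y,\xi)$, where
$$
Q(s,y,\xi)=(1-\xi)\operatorname{pr}(S_n>s\mid S_n+Y=s+y)+\xi\operatorname{pr}(S_n\ge s\mid S_n+Y=s+y).
$$
By Efron's theorem, $Q$ is nondecreasing in $y$. Rewriting the events as $Y<y$ and $Y\le y$ shows that it is nonincreasing in $s$.

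Condition on the total $S_{n+1}+Y$. Both $p$-values remain uniform, because $p(n)$ is uniform even given $(S_n+Y,X_{n+1})$. Hence the events
$$
A=\{p(n)\le u<p(n+1)\},\qquad A'=\{p(n+1)\le u<p(n)\}
$$
have equal conditional probability. Let $(s,y,\xi)$ and $(s',y',\xi')$ be values of $(S_n,Y,\xi)$ on $A$ and $A'$, respectively. It suffices to show $s'\le s$.

Given the total, $p(n+1)$ is nondecreasing in the lexicographic order of $(Y,\xi)$. So either $y'<y$, or $y'=y$ and $\xi'<\xi$. Suppose $s'>s$. In the continuous case, or if $y'=y$, monotonicity gives $Q(s',y',\xi')\le Q(s,y,\xi)$. In the remaining case,
$$
Q(s',y',\xi')\le Q(s+1,y-1,1)=Q(s,y,0)\le Q(s,y,\xi).
$$
Either way, this contradicts $Q(s,y,\xi)\le u<Q(s',y',\xi')$. Thus (11) holds.

(c) Condition on the seed and on the residuals $X_i-S_n/n$, $i\le n$. These determine the burn-in residuals and are independent of $(Z_n,X_{n+1},\zeta)$. The event $E$ is now an upper half-line in $Z_n$. The variables $W(n)$ and $W(n+1)$ are standard normal. Their correlations with $Z_n$ are $a_n$ and $a_{n+1}\{n/(n+1)\}^{1/2}\le a_n$. Slepian's inequality gives the result. ∎

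### S3 Proof of Theorem 5

*Step 1: an approximate form of (5).* Suppose that the probability version of (4) holds with error at most $\delta_{g,j}$, both in the inequality and in the equality at $t=\infty$. Suppose also that $\sum_j\delta_{g,j}\le\Delta$ for each arm. We claim that
$$
\operatorname{pr}(\ell_K\in D)\le\operatorname{pr}(\ell_0\in D)+(1+3M\Delta)^m-1. \tag{12}
$$
For each arm, each $j$ and each $r<M$, add two scenarios.

* The first has all times $0$, label $r$ before step $j$, and label $r+1$ from step $j$ onward. Its mass is $\delta_{g,j}$.
* The second has all times $\infty$, label $r+1$ before step $j$, and label $r$ from step $j$ onward. Its mass is $\delta_{g,j}+\operatorname{pr}(\ell_{g,j-1}\le r)-\operatorname{pr}(\ell_{g,j}\le r)\in[0,2\delta_{g,j}]$.

These scenarios affect only the constraints indexed by $(j,r)$, and they make those constraints hold without error. Each arm gains mass at most $3M\Delta$. Applying (5) to the enlarged measures proves (12).

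*Step 2: summable errors.* Standardize one arm's responses, and consider (8) with $a_n\le\gamma$ for a fixed $\gamma<1$. Put
$$
h_a(z)=\Phi\{(az-c)/(1-a^2)^{1/2}\},\qquad \mathcal Lh(z)=h''(z)-zh'(z).
$$
Then $\operatorname{pr}\{W(n)\ge c\mid Z_n\}=h_{a_n}(Z_n)$. The first three derivatives of $h_a$ are $O(a)$, uniformly in $z$ and $c$. Constants in this step depend only on $\gamma$ and $\kappa$.

We use the leave-one-out argument of Stein's method [23]. Let $G\in[0,1]$ be nondecreasing in $X_1,\dots,X_n$, and put $Z_n^{(i)}=Z_n-n^{-1/2}X_i$. Given the other responses, $G$ has nonnegative covariance with $X_i$. Hence $\mathbb E\{GX_ih_a'(Z_n^{(i)})\}\ge0$. Taylor expansion and summation over $i$ give
$$
\mathbb E\{GZ_nh_a'(Z_n)\}\ge\mathbb E\Bigl\{Gh_a''(Z_n)\,n^{-1}\sum_iX_i^2\Bigr\}-O(an^{-1/2}).
$$
Since $\mathbb E|n^{-1}\sum_iX_i^2-1|\le(\kappa/n)^{1/2}$,
$$
\mathbb E\{G\,\mathcal Lh_a(Z_n)\}\le O(an^{-1/2}). \tag{13}
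$$

Given the first $n$ responses, the increment $Z_{n+1}-Z_n$ has mean $-Z_n/(2n)+O(|Z_n|/n^2)$ and second moment $1/n+O\{(1+Z_n^2)/n^2\}$. Its unconditional third absolute moment is $O(n^{-3/2})$. Therefore
$$
\mathbb E[G\{h_a(Z_{n+1})-h_a(Z_n)\}]=(2n)^{-1}\mathbb E\{G\,\mathcal Lh_a(Z_n)\}+O(n^{-3/2}).
$$
Direct differentiation also gives $a\,\partial_ah_a=-\mathcal Lh_a$. Combining these facts with (13),
$$
\mathbb E[G\{h_{a_{n+1}}(Z_{n+1})-h_{a_n}(Z_n)\}]\le O\{n^{-3/2}+(a_n-a_{n+1})n^{-1/2}\}. \tag{14}
$$
For $G=1$ the covariance terms vanish, so the bound holds in absolute value.

Take $G=\operatorname{pr}(\tau_{g,j}\le t\mid X_1,\dots,X_n)$ with $n=b_g+j-1$, and use the labels $\lceil M[1-\Phi\{W(n)\}]\rceil$. Summing (14) over $n\ge b$ gives $\Delta=O(b^{-1/2})$, whatever the length of the trial. By the Berry–Esseen theorem, each initial label is within $O(Mb^{-1/2})$ of uniform in total variation. Choose $M=\lceil b^{1/4}\rceil$. Then (12) and the second inequality of (7) show that $W=(W_g(N_g))_g$ satisfies
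$$
\sup_{C\text{ increasing}}\{\operatorname{pr}(W\in C)-\operatorname{pr}(\mathcal Z\in C)\}\longrightarrow0\qquad(b\to\infty). \tag{15}
$$
The convergence is uniform over designs, response distributions and coefficients bounded by $\gamma$.

*Step 3: removing the bound $\gamma$.* For $0<\eta<1$, let $\psi_\eta(x)=x+\eta|x|+\eta$, applied coordinatewise. This map is increasing, and $\psi_\eta(\mathcal Z)\to\mathcal Z$ in total variation as $\eta\to0$.

For arbitrary nonincreasing coefficients in $[0,1]$, put $W'=\gamma W+(1-\gamma^2)^{1/2}\zeta'$, where $\zeta'$ is an independent standard normal vector. This has the law of the statistic with coefficients $\gamma a_n$, so it satisfies (15). For $\gamma$ close enough to 1, depending only on $\eta$ and $m$, we have $W\le\psi_\eta(W')$ with probability at least $1-\eta$. Hence
$$
\operatorname{pr}(W\in C)\le\operatorname{pr}\{\psi_\eta(\mathcal Z)\in C\}+\eta+o(1).
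$$
Letting $\eta\to0$ proves (15) for all such coefficients, including $a_n=1$.

*Step 4: Studentizing.* Apply Doob's maximal inequality to the reverse martingales $n^{-1}\sum_{i\le n}X_i$ and $n^{-1}\sum_{i\le n}(X_i^2-1)$. It shows that, with probability tending uniformly to one, $|\sigma/\hat\sigma-1|\le\eta$ simultaneously at all sample sizes $n\ge b$ in every group. On this event, $\hat Z_g\le\psi_\eta(Z_g)$ and $\hat T_g\le\psi_\eta(T_g)$. The first assertion follows as in Step 3.

Given the active-arm data and seeds, the event $\{T_g\le c_g\text{ for all }g\in I\}$ is a half-line in $Z_0$. By the Berry–Esseen theorem, replacing $Z_0$ by a standard normal variable changes its probability by $O(n_0^{-1/2})$. The proof of Theorem 3, with (15) in place of exact domination, now gives (9) up to a uniform $o(1)$ term.

Apply this with $\psi_\eta^{-1}(c_g)$ in place of $c_g$. The right side of (9) changes by at most $m\sup_c|\Phi(c)-\Phi\{\psi_\eta^{-1}(c)\}|$, which tends to zero with $\eta$. This proves the second assertion. ∎

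## References

1. Robertson DS, Lee KM, López-Kolkovska BC, Villar SS. Response-adaptive randomization in clinical trials: from myths to practical considerations. *Stat Sci.* 2023;38:185–208.
2. Robertson DS, Wason JMS. Familywise error control in multi-armed response-adaptive trials. *Biometrics.* 2019;75:885–894.
3. Cui L, Hung HMJ, Wang SJ. Modification of sample size in group sequential clinical trials. *Biometrics.* 1999;55:853–857.
4. Xu Z, Wang R, Ramdas A. A unified framework for bandit multiple testing. 2021. arXiv:2107.07322.
5. Imbens G, Masoero L, Rakhlin A, Richardson TS, Vijaykumar S. Demonstration experiments. 2026. arXiv:2603.06941.
6. Hu F, Zhang LX. Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. *Ann Stat.* 2004;32:268–301.
7. Khamaru K, Zhang CH. Inference with the upper confidence bound algorithm. 2024. arXiv:2408.04595.
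8. Han Q. Thompson sampling: precise arm-pull dynamics and adaptive inference. 2026. arXiv:2601.21131.
9. Chen YHJ, DeMets DL, Lan KKG. Increasing the sample size when the unblinded interim result is promising. *Stat Med.* 2004;23:1023–1038.
10. Zhan T, Cui L, Geng Z, Zhang L, Gu Y, Chan ISF. A practical Response Adaptive Block Randomization (RABR) design with analytic type I error protection. *Stat Med.* 2021. arXiv:2004.07356.
11. Nie X, Tian X, Taylor J, Zou J. Why adaptively collected data have negative bias and how to correct for it. *AISTATS.* 2018.
12. Shin J, Ramdas A, Rinaldo A. Are sample means in multi-armed bandits positively or negatively biased? *NeurIPS.* 2019. arXiv:1905.11397.
13. Wang L, Chen Y, Lu J. Sharp characterization of bias in post-bandit inference. 2026. arXiv:2608.01069.
14. Athreya KB, Karlin S. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann Math Stat.* 1968;39:1801–1817.
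15. Weber R. On the Gittins index for multiarmed bandits. *Ann Appl Probab.* 1992;2:1024–1033.
16. Edmonds J. Submodular functions, matroids, and certain polyhedra. In: *Combinatorial Structures and Their Applications.* Gordon and Breach; 1970:69–87.
17. Samei R, Semukhin P, Yang B, Zilles S. Sauer's bound for a notion of teaching complexity. *Algorithmic Learning Theory.* 2012.
18. Marcus R, Peritz E, Gabriel KR. On closed testing procedures with special reference to ordered analysis of variance. *Biometrika.* 1976;63:655–660.
19. Slepian D. The one-sided barrier problem for Gaussian noise. *Bell Syst Tech J.* 1962;41:463–501.
20. Dunnett CW. A multiple comparison procedure for comparing several treatments with a control. *J Am Stat Assoc.* 1955;50:1096–1121.
21. Deodhar VV. On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells. *Invent Math.* 1985;79:499–511.
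22. Efron B. Increasing properties of Pólya frequency functions. *Ann Math Stat.* 1965;36:272–279.
23. Stein C. A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc Sixth Berkeley Symp.* 1972;2:583–602.
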